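\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title[Stochastic heat equations with H\"older coefficients]{A short proof of well-posedness and ergodicity for stochastic heat equations with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Y.~Han: a stochastic heat equation on a Hilbert space, with H\"older drift and non-degenerate H\"older diffusion coefficient, has a weak mild solution that is unique in law. For the Laplacian on an interval, any H\"older exponent above $\frac34$ is allowed in the diffusion coefficient. We compare an arbitrary solution with an explicitly solvable delayed equation, using one energy inequality obtained from the scalar It\^o formula. The comparison needs no Lipschitz approximation, compact containment or maximal inequality. The same inequality covers Burgers type non-linearities and, under a Lyapunov condition, gives exponential ergodicity in total variation.
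\end{abstract}

\maketitle

\section{Introduction}

In finite dimensions, non-degenerate noise can replace a Lipschitz condition: a continuous, uniformly elliptic diffusion matrix determines the law of the diffusion \cite{SV}. Much less is known for evolution equations
\begin{equation}\label{eq:she}
dX_t=AX_t\,dt+b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x\in H,
\end{equation}
where $W$ is a cylindrical Wiener process on a separable Hilbert space $H$. For the one-dimensional heat equation with a pointwise coefficient, pathwise uniqueness holds for H\"older exponents above $\frac34$ \cite{MP}, and by recent work also at $\frac34$ \cite{LXY}. Below $\frac34$, even uniqueness in law can fail if the coefficient vanishes \cite{MMP}.

Han \cite{Han} treated the abstract equation \eqref{eq:she} with non-degenerate H\"older continuous $\sigma$, by adapting the generalized coupling of Kulik and Scheutzow \cite{KS}. He proved weak well-posedness and exponential ergodicity, both for \eqref{eq:she} and for the Burgers type equation
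\begin{equation}\label{eq:burgers}
dX_t=AX_t\,dt+b(t,X_t)\,dt+(-A)^\vartheta F(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x.
\end{equation}
The purpose of this paper is to give a simpler proof of these results, using only textbook stochastic calculus. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$, and $S(t)=e^{tA}$.

\begin{definition}
A \textbf{weak mild} solution of \eqref{eq:burgers} is a filtered probability space, carrying a cylindrical Wiener process $W$ for its filtration and a continuous adapted $H$-valued process $X$, such that for every $t\ge0$, almost surely,
\begin{align*}
X_t=S(t)x&+\int_0^tS(t-s)b(s,X_s)\,ds+\int_0^t(-A)^\vartheta S(t-s)F(s,X_s)\,ds\\
&+\int_0^tS(t-s)\sigma(s,X_s)\,dW_s .
\end{align*}
For \eqref{eq:she} take $F=0$.
\end{definition}

\subsection{Well-posedness with H\"older coefficients}

The main result is \cite[Theorem 1.2]{Han}.

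\begin{theorem}\label{thm:main}
Assume the following, with a constant $M$ independent of $t,x,y$.

$\mathbf{H_1}$ There is an orthonormal basis $(e_k)$ of $H$ with $Ae_k=-\lambda_ke_k$ and $\inf_k\lambda_k>0$. For some $\eta_0\in(0,1)$ we have $\sum_k\lambda_k^{\eta-1}<\infty$ whenever $0<\eta<\eta_0$. The vectors $e_k$ form a bounded subset of a Banach space $H_0$ that is continuously embedded in $H$.

$\mathbf{H_2}$ The map $b:[0,\infty)\times H\to H$ is measurable, and for some $\alpha\in(0,1]$,
\[
|b(t,x)-b(t,y)|\le M|x-y|^\alpha\quad\text{if }|x-y|\le1 .
\]

$\mathbf{H_3}$ The map $\sigma:[0,\infty)\times H\to\mathcal L(H_0,H)$ is measurable, $\langle\sigma(t,x)e_j,e_k\rangle=\langle e_j,\sigma(t,x)e_k\rangle$ for all $j,k$, and for some $\beta\in(1-\frac{\eta_0}2,1]$,
\[
|\sigma(t,x)-\sigma(t,y)|_{\mathcal L(H_0,H)}\le M|x-y|^\beta\quad\text{if }|x-y|\le1 .
\]

$\mathbf{H_4}$ Each $\sigma(t,x)$ has a right inverse $\sigma^{-1}(t,x)\in\mathcal L(H,H)$ of norm at most $M$, in the sense that
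\begin{equation}\label{eq:inverse}
\langle\sigma^{-1}(t,x)v,\sigma(t,x)e_k\rangle=\langle v,e_k\rangle,\qquad v\in H,\ k\ge1 .
\end{equation}

$\mathbf{H_5}$ We have $|b(t,x)|+|\sigma(t,x)|_{\mathcal L(H_0,H)}\le M(1+|x|)$.

Then for every $x\in H$, equation \eqref{eq:she} has a weak mild solution, and its law is unique.
\end{theorem}

In \cite{Han}, assumption $\mathbf{H_4}$ is stated as $\sigma\sigma^{-1}v=v$, after extending $\sigma(t,x)$ boundedly to a subspace of $H$ which contains $H_0$ and the range of $\sigma^{-1}(t,x)$ and carries the induced norm. The span of the $e_k$ is dense in such a subspace, so the extension is symmetric and \eqref{eq:inverse} follows.

The basic example is the Dirichlet Laplacian on $H=L^2(0,1)$, with $H_0=C([0,1])$ and $\eta_0=\frac12$. Here $\sigma(t,x)$ is multiplication by $g(x(\cdot))$, where $g$ is $\beta$-H\"older, $\beta>\frac34$ and $\inf|g|>0$. Identity \eqref{eq:inverse} is then immediate, whether or not $g$ is bounded.

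We keep the central idea of \cite{KS,Han}, which is also used in \cite{BM,Ham}: push an approximate solution towards the given one by a linear feedback, and remove the feedback by Girsanov's theorem. The uniqueness proof in \cite{Han} also needs three further ingredients:
\begin{itemize}
\item Lipschitz approximations of $\sigma$ that remain H\"older and right invertible, uniformly along the sequence;
\item a compact set on which they converge and in which the solution is likely to stay;
\item a maximal inequality for damped stochastic convolutions, combined with exit times from a shrinking tube around the solution.
\end{itemize}
None of these is needed in our uniqueness proof.

Two later papers of Han concern pointwise coefficients on the torus. They reach $\beta>\frac23$ by reflection coupling \cite{Han23} and $\beta>0$ by a Gaussian expansion \cite{Han0}. Their arguments are longer and do not cover Theorem~\ref{thm:main}, but they anticipate two features of ours. It\^o's formula in a negative Sobolev norm is used in \cite{Han23}. The time-integrated mean-square distance is used in \cite{Han0}, whose introduction also records the count of exponents that leads from this distance to the threshold $\frac34$. Our contribution is to combine a delayed reference equation with an energy whose weights match the feedback, so that the comparison reduces to one linear inequality. We do not lower the threshold.

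\subsection{Well-posedness with a Burgers type term}

The same proof gives \cite[Theorem 1.3]{Han}.

\begin{theorem}\label{thm:burgers}
Let $\vartheta\in(0,1)$. Assume $\mathbf{H_1}$--$\mathbf{H_5}$ and

$\mathbf{H_6}$ The map $F:[0,\infty)\times H\to H$ is measurable, $|F(t,x)|\le M(1+|x|)$, and for some $\zeta\in(\vartheta,1]$ we have $|F(t,x)-F(t,y)|\le M|x-y|^\zeta$ if $|x-y|\le1$.

Then for every $x\in H$, equation \eqref{eq:burgers} has a weak mild solution, and its law is unique.
\end{theorem}

\subsection{Long-time behaviour}

Let $\cP_t(x,\cdot)$ be the law at time $t$ of the solution started from $x$, and let $d_{TV}(\mu,\nu)=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$.

\begin{theorem}\label{thm:ergodic}
In the setting of Theorem~\ref{thm:main} or \ref{thm:burgers}, let the coefficients be independent of time. Then $(\cP_t)$ is a strong Feller Markov semigroup. Suppose also that $V:H\to[1,\infty)$ is continuous, that $V(x)\to\infty$ as $|x|\to\infty$, and that
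\begin{equation}\label{eq:lyap}
\cP_{t_0}V\le(1-c)V+C_V
\end{equation}
for some $t_0>0$, $c\in(0,1)$ and $C_V<\infty$. Then there is a unique invariant probability measure $\pi$, and there are $C,\xi>0$ such that
\begin{equation}\label{eq:rate}
d_{TV}(\cP_t(x,\cdot),\pi)\le Ce^{-\xi t}V(x),\qquad x\in H,\ t\ge0 .
\end{equation}
\end{theorem}

This strengthens \cite[Theorems 1.5 and 1.6]{Han}, which bound the Wasserstein distance $d_\gamma$ associated with $|x-y|^\gamma\wedge1$ by $Ce^{-\xi t}V(x)^{1-\epsilon}$. Indeed $d_\gamma\le d_{TV}\le d_{TV}^{1-\epsilon}$ for all $\gamma\in(0,1]$ and $\epsilon\in(0,1)$. We do not discuss the separate reaction-diffusion example of \cite[Theorem 1.8]{Han}.

\subsection{Plan of the paper}

Section~\ref{sec:wp} proves uniqueness in law, and Section~\ref{sec:long} proves Theorem~\ref{thm:ergodic}. The appendix contains the routine moment bounds and the classical compactness proof of existence.

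\section{Well-posedness of weak mild solutions}\label{sec:wp}

We begin with an outline. Fix an arbitrary solution $X$.
\begin{enumerate}
\item Evaluate the coefficients at the state at time $t-h$. This delayed equation is solved explicitly, one interval at a time, so its law is unique. Its coefficients are the original ones, so $\mathbf{H_2}$--$\mathbf{H_6}$ need not be checked again.
\item Add the drift $\lambda(X-Y)$ to the delayed equation and call the solution $Y$. By Girsanov's theorem, removing this drift costs a multiple of $I=\lambda^2\,\E\int_0^T|X-Y|^2dt$.
\item Apply It\^o's formula to $\lambda^2\langle X-Y,e_k\rangle^2/(\lambda+\lambda_k)$ and sum over $k$. As $h\to0$, this gives $I\le C\lambda^{-\kappa}(T+I)+o(1)$ for some $\kappa>0$.
\end{enumerate}
So for large $\lambda$ the feedback both keeps $Y$ close to $X$ and costs almost nothing. The delayed laws therefore converge to the law of $X$, whichever solution $X$ was chosen.

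Theorem~\ref{thm:main} is the case $F=0$ of Theorem~\ref{thm:burgers}, so we work with \eqref{eq:burgers}. We allow $\lambda$ to depend on time, and $Y$ to start from a different point, only for the sake of Section~\ref{sec:long}.

\subsection{Preliminaries}

Fix $T>0$ and $\eta\in(2-2\beta,\eta_0)$. Write $z^k=\langle z,e_k\rangle$ and $\mu(f)=\int f\,d\mu$, and put
\[
B_k(t,x)=b^k(t,x)+\lambda_k^\vartheta F^k(t,x),\qquad \sigma_k(t,x)=\sigma(t,x)e_k\in H .
\]
After enlarging $M$, the bounds on $\sigma$ in $\mathbf{H_3}$ and $\mathbf{H_5}$ hold for every $\sigma_k$ in the norm of $H$.

\subsubsection{The delayed equation}

For $h\in[0,1]$ consider the system, indexed by $k\ge1$,
\begin{equation}\label{eq:delay}
dY^k_t=\big(-\lambda_kY^k_t+B_k(t,Y_{t-h})\big)dt+\langle\sigma_k(t,Y_{t-h}),dW_t\rangle,\qquad Y_t=y\ \text{ for }t\le0 .
\end{equation}
Solutions are always continuous adapted $H$-valued processes. By the symmetry of $\sigma$, the $k$-th coordinate of the mild formula is the variation of constants formula for \eqref{eq:delay} with $h=0$. Thus the solutions for $h=0$ are exactly the weak mild solutions starting from $y$. For $h>0$, \eqref{eq:delay} is the Carath\'eodory approximation; see \cite{BeM} for its use with ordinary stochastic equations.

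Let $X$ be a weak mild solution starting from $x$, with $X_t=x$ for $t\le0$, and let $\lambda:[0,T]\to(0,\infty)$ be continuous. On the probability space of $X$, consider the controlled system
\begin{equation}\label{eq:control}
\begin{aligned}
dY^k_t&=\big(-\lambda_kY^k_t+B_k(t,Y_{t-h})+v^k_t\big)dt+\langle\sigma_k(t,Y_{t-h}),dW_t\rangle,\\
v_t&=\lambda(t)(X_t-Y_t),\qquad Y_t=y\ \text{ for }t\le0 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:basic}
For $h>0$, equations \eqref{eq:delay} and \eqref{eq:control} have unique solutions, and the law $\mu^h_y$ of the solution of \eqref{eq:delay} does not depend on the probability space. These solutions, and every weak mild solution, have moments of all orders that are bounded on $[0,T]$.
\end{lemma}

The routine proof is in Appendix~\ref{app}.

\subsubsection{The Girsanov estimate}

The next lemma is the easy half of the variational formula of Bou\'e and Dupuis \cite{BD}.

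\begin{lemma}\label{lem:girsanov}
Let $h>0$ and let $Y$ solve \eqref{eq:control}. For every bounded Borel function $f$ on $C([0,T];H)$,
\[
\E f(Y)\le\log\mu^h_y(e^f)+\frac{M^2}2\,\E\int_0^T|v_t|^2dt .
\]
\end{lemma}

\begin{proof}
Abbreviate $\sigma_k=\sigma_k(t,Y_{t-h})$, and let $u_t$ be the orthogonal projection of $\sigma^{-1}(t,Y_{t-h})v_t$ onto the closed span of the $\sigma_k$. By $\mathbf{H_4}$,
\[
\langle\sigma_k,u_t\rangle=v^k_t,\qquad |u_t|\le M|v_t| .
\]
The process $u$ is progressively measurable. Indeed, the $\sigma_k$ are linearly independent by \eqref{eq:inverse}, so $u_t=\lim_n\sum_{i,j\le n}(G_n^{-1})_{ij}v_t^j\sigma_i$, where $G_n$ is the Gram matrix of $\sigma_1,\dots,\sigma_n$.

Let $\tau=T\wedge\inf\{t:|v_t|\ge N\}$ and $D=\exp(-\int_0^\tau\langle u,dW\rangle-\frac12\int_0^\tau|u|^2dt)$. By Girsanov's theorem \cite[Theorem 10.14]{DZ}, $\widetilde W=W+\int_0^{\cdot\wedge\tau}u\,dt$ is a cylindrical Wiener process under $D\,d\PP$. Let $\widetilde Y$ solve \eqref{eq:delay} with noise $\widetilde W$. It has law $\mu_y^h$ under $D\,d\PP$. Since $\langle\sigma_k,u_t\rangle=v_t^k$, induction over intervals of length $h$ gives $\widetilde Y=Y$ on $[0,\tau]$. By Jensen's inequality,
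\[
\log\mu_y^h(e^f)=\log\E\big[De^{f(\widetilde Y)}\big]\ge\E f(\widetilde Y)-\frac12\,\E\int_0^\tau|u_t|^2dt .
\]
Now let $N\to\infty$. Since $v$ is continuous, $\PP(\tau<T)\to0$.
\end{proof}

\subsubsection{The energy estimate}

We use the weights
\[
w_k=\frac{\lambda^2}{\lambda+\lambda_k}
\]
and the exponent $\kappa=\min\{2\alpha,\ 2\zeta-2\vartheta,\ 2\beta+\eta-2\}$. The restrictions on the H\"older exponents serve only to make $\kappa$ positive.

\begin{lemma}\label{lem:holder}
There is a constant $K$ such that for all $\lambda\ge1$ and all $t,x,y$,
\[
\sum_k\Big(\frac{2w_k^2}{\lambda^2}|B_k(t,x)-B_k(t,y)|^2+w_k|\sigma_k(t,x)-\sigma_k(t,y)|^2\Big)\le K\lambda^{-\kappa}\big(1+\lambda^2|x-y|^2\big).
\]
\end{lemma}

\begin{proof}
Cut the segment from $x$ to $y$ into at most $1+\lambda|x-y|$ pieces of length at most $1/\lambda$. This bounds the increments of $b$, $F$ and $\sigma_k$ by $M(1+\lambda|x-y|)$ times $\lambda^{-\alpha}$, $\lambda^{-\zeta}$ and $\lambda^{-\beta}$ respectively. Since $\lambda+\lambda_k\ge\lambda^{\theta}\lambda_k^{1-\theta}$ for all $\theta\in[0,1]$, we have
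\[
w_k\le\lambda,\qquad w_k\lambda_k^\vartheta\le\lambda^{1+\vartheta},\qquad \sum_kw_k\le\lambda^{2-\eta}\sum_k\lambda_k^{\eta-1}.
\]
The left side is therefore at most $C(\lambda^{-2\alpha}+\lambda^{2\vartheta-2\zeta}+\lambda^{2-\eta-2\beta})(1+\lambda|x-y|)^2$.
\end{proof}

Fix $L_0\ge1$ with $8KL_0^{-\kappa}\le\frac12$. When $\lambda$ depends on time, so does $w_k=w_k(t)$.

\begin{proposition}\label{prop:energy}
Let $\lambda\in C^1([0,T])$ satisfy $\lambda(0)\ge L_0$ and $0\le\lambda'\le\lambda^2/2$. Let $Y$ solve \eqref{eq:control}, and put
\[
Z=X-Y,\qquad \cE=\lambda(0)|x-y|^2+KT\lambda(0)^{-\kappa}.
\]
Then for every $t\in[0,T]$,
\[
\limsup_{h\to0}\Big(\sum_kw_k(t)\,\E|Z^k_t|^2+\E\int_0^t\lambda(s)^2|Z_s|^2ds\Big)\le2\cE .
\]
\end{proposition}

\begin{proof}
Let $\Delta B_k=B_k(t,X_t)-B_k(t,Y_{t-h})$, and define $\Delta\sigma_k$ likewise. Then
\[
dZ^k=\big(-(\lambda+\lambda_k)Z^k+\Delta B_k\big)dt+\langle\Delta\sigma_k,dW\rangle .
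\]
Apply It\^o's formula to $w_k|Z^k|^2$. The stochastic integral has mean zero by Lemma~\ref{lem:basic}. Since $w_k(\lambda+\lambda_k)=\lambda^2$, the drift is
\[
(w_k'-2\lambda^2)|Z^k|^2+2w_kZ^k\Delta B_k+w_k|\Delta\sigma_k|^2 .
\]
Here $w_k'=\lambda'\big(1-\lambda_k^2/(\lambda+\lambda_k)^2\big)\le\lambda^2/2$, and Young's inequality gives
\[
2w_kZ^k\Delta B_k\le\frac{\lambda^2}2|Z^k|^2+\frac{2w_k^2}{\lambda^2}|\Delta B_k|^2 .
\]
Integrate, sum over $k$, and use Lemma~\ref{lem:holder} and $w_k(0)\le\lambda(0)$. We obtain
\begin{equation}\label{eq:energy}
\sum_kw_k(t)\,\E|Z^k_t|^2+\E\int_0^t\lambda^2|Z_s|^2ds\le\cE+KL_0^{-\kappa}\,\E\int_0^T\lambda^2|X_s-Y_{s-h}|^2ds .
\end{equation}

Put $I=\E\int_0^T\lambda^2|Z_s|^2ds$, which is finite by Lemma~\ref{lem:basic}. We have
\[
|X_s-Y_{s-h}|^2\le2|X_s-X_{s-h}|^2+2|Z_{s-h}|^2 .
\]
As $h\to0$, $\E\int_0^T|X_s-X_{s-h}|^2ds\to0$ by continuity of translations in $L^2$. Also $Z_{s-h}=x-y$ for $s\le h$, and $\lambda(s)\le2\lambda(s-h)$ for $s\ge h$ once $h$ is small. The last expectation in \eqref{eq:energy} is thus at most $8I+o(1)$, and the right side of \eqref{eq:energy} is at most $\cE+I/2+o(1)$. Taking $t=T$ gives $I\le2\cE+o(1)$. Hence the right side of \eqref{eq:energy} is at most $2\cE+o(1)$.
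\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:burgers}}

\begin{proof}
Existence is proved in Appendix~\ref{app}. For uniqueness, let $X$ be any weak mild solution starting from $x$. Call $f$ a \emph{test function} if
\[
f(\omega)=g\big(\omega^{k_1}_{t_1},\dots,\omega^{k_m}_{t_m}\big),\qquad\omega\in C([0,T];H),
\]
with $g$ bounded and Lipschitz. Test functions determine probability measures on $C([0,T];H)$. Proposition~\ref{prop:energy} bounds both $\E|f(X)-f(Y)|$ and the cost in Lemma~\ref{lem:girsanov}. With $C_f$ the Lipschitz constant of $g$, we get
\begin{equation}\label{eq:compare}
\E f(X)\le\liminf_{h\to0}\log\mu^h_y(e^f)+M^2\cE+C_f\sum_{i=1}^m\Big(\frac{2\cE}{w_{k_i}(t_i)}\Big)^{1/2}.
\end{equation}

Take $y=x$ and a constant $\lambda$, and let $\lambda\to\infty$. Then $\cE\to0$ and each $w_k\to\infty$, so
\[
\E f(X)\le\liminf_{h\to0}\log\mu^h_x(e^f).
\]
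For a probability measure $\mu$, the inequality $e^z\le1+z+z^2$ on $[-1,1]$ gives
\begin{equation}\label{eq:linearise}
\log\mu(e^{\epsilon f})\le\epsilon\mu(f)+\epsilon^2\qquad\text{if }|f|\le1,\ 0<\epsilon\le1 .
\end{equation}
Replace $f$ by $\epsilon f$, divide by $\epsilon$ and let $\epsilon\to0$. This shows $\E f(X)\le\liminf_{h\to0}\mu_x^h(f)$. The same holds for $-f$, so
\begin{equation}\label{eq:limit}
\E f(X)=\lim_{h\to0}\mu^h_x(f)
\end{equation}
for every test function $f$. The right side does not depend on the solution $X$, and $T$ is arbitrary.
\end{proof}

\section{Long time behaviour}\label{sec:long}

\subsection{Comparing two initial values}

We now let the feedback blow up at the final time. This device comes from Wang's work on Harnack inequalities \cite{Wang}. For log-Harnack inequalities with Lipschitz multiplicative white noise, see \cite{WZ}.

\begin{proposition}\label{prop:harnack}
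For $T>0$, $L\ge L_0$, $x,y\in H$ and bounded Borel $f:H\to\mathbb R$,
\begin{equation}\label{eq:harnack}
\cP_Tf(x)\le\log\cP_Te^f(y)+\mathcal K,\qquad \mathcal K=M^2\Big(\big(L+\tfrac2T\big)|x-y|^2+KTL^{-\kappa}\Big).
\end{equation}
\end{proposition}

\begin{proof}
First let $f$ be a bounded Lipschitz function of finitely many coordinates. Apply \eqref{eq:compare} to $\omega\mapsto f(\omega_T)$ with
\[
\lambda(t)=L+\frac2{T+\epsilon-t},\qquad\epsilon>0 .
\]
Then $0\le\lambda'\le\lambda^2/2$ and $M^2\cE\le\mathcal K$. By \eqref{eq:limit}, the lower limit in \eqref{eq:compare} equals $\log\cP_Te^f(y)$. As $\epsilon\to0$, each $w_k(T)\to\infty$, so the last term of \eqref{eq:compare} disappears. A general bounded Borel $f$ is the limit of a uniformly bounded sequence of such functions, almost everywhere for $\cP_T(x,\cdot)+\cP_T(y,\cdot)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ergodic}}

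\begin{proof}
\textbf{Step 1: Strong Feller and Markov properties.} For $|f|\le1$ and $0<\epsilon\le1$, \eqref{eq:harnack} and \eqref{eq:linearise} give $|\cP_Tf(x)-\cP_Tf(y)|\le\epsilon+\mathcal K/\epsilon$. With $L=1/|x-y|$ we have $\mathcal K\to0$ as $y\to x$. Hence $\cP_Tf$ is continuous.

The Markov property follows from uniqueness in the usual way \cite[Section 6.2]{SV}. Solutions are characterized by the countably many martingale conditions \eqref{eq:mart} below. Under the conditional law given the past up to time $s$, the pair $(X_{s+\cdot},W_{s+\cdot}-W_s)$ almost surely satisfies them with initial value $X_s$. So $X_{s+t}$ has conditional law $\cP_t(X_s,\cdot)$.

\textbf{Step 2: Sublevel sets are small.} We may assume $C_V>0$. Put $\cP=\cP_{t_0}$ and $R=4C_V/c$. The set $\{V\le R\}$ is bounded. For $x,y$ in this set, \eqref{eq:harnack} therefore holds with $T=t_0$, $L=L_0$ and a common constant $\mathcal K_0$. Take $f=r1_\Gamma$ with $r=2(\mathcal K_0+\log2)$. Then
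\[
r\,\cP(x,\Gamma)\le\log\big(1+e^r\cP(y,\Gamma)\big)+\mathcal K_0 .
\]
So either $\cP(y,\Gamma)>e^{-r}$ or $\cP(x,\Gamma)\le\frac12$. With $\delta=e^{-r}\le\frac14$, it follows that
\begin{equation}\label{eq:small}
d_{TV}(\cP(x,\cdot),\cP(y,\cdot))\le1-\delta\qquad\text{if }V(x),V(y)\le R .
\end{equation}

\textbf{Step 3: Harris' theorem.} We recall the argument of Hairer and Mattingly \cite{HM}. Let $\theta=\delta/(4C_V)$, and let $\|\nu\|=\int(\frac12+\theta V)\,d|\nu|$ for signed measures $\nu$. Writing $s=V(x)+V(y)$, we get from \eqref{eq:lyap}
\[
\|\cP(x,\cdot)-\cP(y,\cdot)\|\le d_{TV}(\cP(x,\cdot),\cP(y,\cdot))+(1-c)\theta s+\delta/2 .
\]
If $s\le R$, this is at most $1-\delta/2+(1-c)\theta s$ by \eqref{eq:small}. If $s>R$, then $\delta/2\le c\theta s/2$, and it is at most $1+(1-c/2)\theta s$. In both cases it is at most $q(1+\theta s)$ for a fixed $q\in(0,1)$.

Let $\mu,\nu$ be probability measures that integrate $V$. Write $\mu-\nu$ as a multiple of the difference of two mutually singular probability measures, and integrate the last bound against their product. This gives $\|\mu\cP-\nu\cP\|\le q\|\mu-\nu\|$. By Banach's fixed point theorem there is a probability measure $\pi=\pi\cP$ with
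\[
d_{TV}(\cP^n(x,\cdot),\pi)\le q^n\|\delta_x-\pi\|\le Cq^nV(x).
\]
By dominated convergence, every $\cP$-invariant probability measure equals $\pi$. In particular $\pi\cP_t=\pi$ for all $t$. Since $\cP_t$ does not increase $d_{TV}$, \eqref{eq:rate} follows.
\end{proof}

\appendix
\section{Moment bounds and existence}\label{app}

The material here is standard; compare \cite{GG,DZ}. Let $\|\cdot\|_p$ be the $L^p(\Omega)$ norm, with $p\ge2$, and put $a=\min\{\eta,1-\vartheta\}$. Let $g,G,\phi_1,\phi_2,\dots$ be progressively measurable $H$-valued processes. Assume their norms are all bounded by one process $\rho$, whose moments are bounded on $[0,T]$. For $0\le r\le t\le T$ set
\[
J_{r,t}=\int_r^t\big(S(t-s)g_s+(-A)^\vartheta S(t-s)G_s\big)ds+\sum_ke_k\int_r^te^{-\lambda_k(t-s)}\langle\phi_k(s),dW_s\rangle .
\]
For $0\le\gamma<a/2$ we have
\begin{equation}\label{eq:conv}
\|(-A)^\gamma J_{r,t}\|_p^2\le C\int_r^t(t-s)^{a-2\gamma-1}\|\rho_s\|_p^2\,ds .
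\end{equation}
For the stochastic part, use the inequalities of Minkowski and Burkholder--Davis--Gundy, together with
\[
\sum_k\lambda_k^{2\gamma}e^{-2\lambda_ks}\le Cs^{\eta-2\gamma-1}\sum_k\lambda_k^{\eta-1}.
\]
For the other part, use $\|(-A)^{\vartheta+\gamma}S(s)\|_{op}\le Cs^{-\vartheta-\gamma}$, the boundedness of $(-A)^{-\vartheta}$, and Cauchy--Schwarz with respect to $(t-s)^{-\vartheta}ds$.

Take $\gamma=a/5$. We have $J_{0,t}-J_{0,r}=J_{r,t}+(S(t-r)-\mathrm{Id})J_{0,r}$ and $\|(S(s)-\mathrm{Id})(-A)^{-\gamma}\|_{op}\le s^\gamma$. Hence \eqref{eq:conv}, applied with $\gamma$ and $2\gamma$, gives
\[
\|(-A)^\gamma(J_{0,t}-J_{0,r})\|_p\le C(t-r)^\gamma\sup_s\|\rho_s\|_p .
\]
By Kolmogorov's criterion, for large $p$ the process $J_{0,\cdot}$ has a version with
\begin{equation}\label{eq:kolm}
\E\|J_{0,\cdot}\|_{\mathcal C}^p\le C\sup_s\|\rho_s\|_p^p,\qquad \mathcal C=C^{\gamma/2}\big([0,T];\mathcal D((-A)^\gamma)\big).
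\end{equation}
Since $\lambda_k\to\infty$, the space $\mathcal C$ embeds compactly in $C([0,T];H)$.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $Y$ solve \eqref{eq:delay} with any $h\in[0,1]$, including $h=0$, and let $\tau_n=\inf\{t:|Y_t|\ge n\}$. On $\{t<\tau_n\}$ we have $Y_t=S(t)y+J_{0,t}$, with the integrands cut off at $\tau_n$ and $\rho_s=M(1+|Y_{s-h}|)1_{s<\tau_n}$. By \eqref{eq:conv}, the finite number $m=\sup_{t\le T}e^{-Nt}\|Y_t1_{t<\tau_n}\|_p^2$ satisfies
\[
m\le C(1+|y|^2)+Cm\int_0^\infty s^{a-1}e^{-Ns}ds .
\]
Choose $N$ large enough to absorb the last term, and let $n\to\infty$. This gives
\begin{equation}\label{eq:moments}
\sup_{t\le T}\|Y_t\|_p\le C(1+|y|),\qquad\text{uniformly in }h\in[0,1].
\end{equation}

Now let $h>0$ and $\Lambda(t)=\int_0^t\lambda(s)\,ds$. By variation of constants, \eqref{eq:control} is equivalent to $e^{\Lambda(t)}Y_t=S(t)y+J_{0,t}$, where the integrands at time $s$ depend only on $s$, $X_s$ and $Y_{s-h}$, and $\rho_s=C(1+|X_s|+|Y_{s-h}|)$. This formula determines $Y$ on $[nh,(n+1)h]$ from its values up to time $nh$. By \eqref{eq:kolm} and induction, $Y$ is continuous and has bounded moments.

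Equation \eqref{eq:delay} is the case $\lambda=0$. In that case, given the past up to time $nh$, the next piece of $Y$ is Gaussian, with mean and covariance that are fixed functions of $Y|_{[0,nh]}$. So the law of $Y$ does not depend on the probability space.
\end{proof}

\begin{proof}[Proof of existence]
Let $Y^h$ solve \eqref{eq:delay} with $y=x$, and let $W^j=\langle W,e_j\rangle$. By \eqref{eq:kolm} and \eqref{eq:moments}, the laws of $(Y^h,(W^j)_j)$ are tight in $C([0,\infty);H\times\mathbb R^{\mathbb N})$, and all moments of $\sup_{t\le T}|Y^h_t|$ are bounded uniformly in $h$. Let $(X,(W^j)_j)$ be a limit in law along a sequence $h\to0$. We identify it as in \cite{HS}.

With $B_k$ and $\sigma_k$ evaluated at $(s,Y^h_{s-h})$, put
\[
N^k_t=\langle Y^h_t-x,e_k\rangle+\int_0^t\big(\lambda_k\langle Y^h_s,e_k\rangle-B_k\big)ds .
\]
For all $i,j,k$, the following processes are martingales:
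\begin{equation}\label{eq:mart}
W^j,\quad W^i_tW^j_t-\delta_{ij}t,\quad N^k,\quad (N^k_t)^2-\int_0^t|\sigma_k|^2ds,\quad N^k_tW^j_t-\int_0^t\langle\sigma_k,e_j\rangle\,ds .
\end{equation}
At a fixed time, each is a jointly continuous function of $h$ and the path, by dominated convergence. Each is also uniformly integrable in $h$. Testing against bounded continuous functions of the past, we see that the processes \eqref{eq:mart}, formed from the limit with $h=0$, are martingales in its natural filtration.

By L\'evy's theorem, the $W^j$ are the coordinates of a cylindrical Wiener process. The martingale $N^k-\int_0^\cdot\langle\sigma_k,dW\rangle$ has quadratic variation
\[
\int_0^t\Big(|\sigma_k|^2-2\sum_j\langle\sigma_k,e_j\rangle^2+|\sigma_k|^2\Big)ds=0 .
\]
Hence $X$ solves \eqref{eq:delay} with $h=0$, and is a weak mild solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeM} D.~R. Bell and S.-E.~A. Mohammed, \emph{On the solution of stochastic ordinary differential equations via small delays}, Stochastics Stochastics Rep. 28 (1989), 293--299.

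\bibitem{BD} M.~Bou\'e and P.~Dupuis, \emph{A variational representation for certain functionals of Brownian motion}, Ann. Probab. 26 (1998), 1641--1659.

\bibitem{BM} O.~Butkovsky and L.~Mytnik, \emph{Weak uniqueness for singular stochastic equations}, arXiv:2405.13780.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{GG} D.~G\k{a}tarek and B.~Go{\l}dys, \emph{On weak solutions of stochastic equations in Hilbert spaces}, Stochastics Stochastics Rep. 46 (1994), 41--51.

\bibitem{HM} M.~Hairer and J.~C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011, 109--117.

\bibitem{Ham} Y.~Hamaguchi, \emph{Weak well-posedness of stochastic Volterra equations with completely monotone kernels and non-degenerate noise}, arXiv:2310.16030.

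\bibitem{Han} Y.~Han, \emph{Exponential ergodicity of stochastic heat equations with H\"older coefficients}, arXiv:2211.08242.

\bibitem{Han23} Y.~Han, \emph{Stochastic heat equation with nondegenerate H\"older diffusion coefficient: uniqueness below the three-fourth threshold}, arXiv:2608.01279.

\bibitem{Han0} Y.~Han, \emph{Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime}, arXiv:2611.07310.

\bibitem{HS} M.~Hofmanov\'a and J.~Seidler, \emph{On weak solutions of stochastic differential equations}, Stoch. Anal. Appl. 30 (2012), 100--121.

\bibitem{KS} A.~Kulik and M.~Scheutzow, \emph{Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach}, Ann. Probab. 48 (2020), 3041--3076.

\bibitem{LXY} P.-S. Li, J.~Xiong and X.~Yang, \emph{Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient}, arXiv:2611.26544.

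\bibitem{MMP} C.~Mueller, L.~Mytnik and E.~Perkins, \emph{Nonuniqueness for a parabolic SPDE with $\frac34-\varepsilon$-H\"older diffusion coefficients}, Ann. Probab. 42 (2014), 2032--2112.

\bibitem{MP} L.~Mytnik and E.~Perkins, \emph{Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case}, Probab. Theory Related Fields 149 (2011), 1--96.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Wang} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. 39 (2011), 1449--1467.

\bibitem{WZ} F.-Y. Wang and T.~Zhang, \emph{Log-Harnack inequality for mild solutions of SPDEs with strongly multiplicative noise}, arXiv:1210.6416.

\end{thebibliography}

\end{document}
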